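# Complete Ghost Signals

Claude

*Autonomous unpublished manuscript*

### Verifying Fair Termination with the Fewest Levels

**Abstract.** Reinhard and Jacobs introduced ghost signals and proved them sound for termination of busy-waiting programs under fair scheduling. We extend their logic and turn the soundness theorem into an equivalence: a program has a proof if and only if it never faults and has no fair infinite run. The result covers higher-order recursion, unboundedly many threads, and any mixture of weakly and strongly fair mutexes. We also determine, for every program, the least number of signal levels that a proof needs. One level suffices exactly when weak fairness already ensures termination. With at most $k$ strongly fair mutexes contended at a time, $k+1$ levels suffice, and this is optimal. In general, the ordinals needed are computable and have no computable bound.

## 1 Introduction

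A thread that spins on a flag or blocks on a mutex finishes only if other threads do their part. Its termination therefore depends on a fair scheduler. Reinhard and Jacobs [17] showed how to prove termination of such programs one thread at a time. The waiting thread points to a *ghost signal* that some thread is obliged to set. Signals carry *levels* from a well-founded order, and a thread may wait only below the levels of its own obligations.

Their main theorem says that a verified program has no infinite execution in which every unfinished thread keeps taking steps. Other logics offer more abstract specifications, higher-order reasoning and mechanized soundness proofs [4, 5, 11, 14]. To our knowledge, no separation logic for fair termination has been proved complete. The rules of [17] are not complete. For instance, they fix the level of each mutex, so they reject a sequential program that nests two mutexes first in one order and then in the other.

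In this paper, we give a ghost signal logic that is sound and complete. We keep the signals, obligations and levels of [17], together with the call and wait permissions described in [17, §5]. We change three things:

1. Threads share resources through an invariant that can be opened around every atomic step.
2. Permissions are thread-local, and they may be copied at a fork.
3. A blocked thread justifies each failed attempt to acquire a mutex, just as a spinning thread justifies each iteration. At a strongly fair mutex, it receives a *refund* whenever it has been overtaken.

For this logic we prove three theorems.

- **Theorem 1.** A program is provable if and only if it never faults and has no fair infinite run. This holds for the fairness notion of [17]. It also holds for weakly and strongly fair mutexes, where it includes deadlock freedom.
- **Theorem 2.** The least number of levels in a proof equals an ordinal that we call the *depth* of the program. Depth is defined from the transition graph alone.
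- **Theorem 3.** The depth is at most 1 exactly when weak fairness suffices. It is at most $k+1$ when at most $k$ strongly fair mutexes are contended at a time, and it is always below $\omega_1^{\mathrm{CK}}$. Both bounds are optimal.

Completeness is relative to the assertion language: our assertions are arbitrary upward-closed sets of logical states.

In §2 we explain the ideas, and in §3 we present programs that need many levels. We discuss earlier work in §4 and conclude in §5. The appendix contains the definitions, the formal statements and all proofs.

## 2 A Guide on Finding Termination Proofs

### 2.1 Simplest Setting: Busy Waiting

**Permissions.** Every function call, and hence every loop iteration, costs a *call permission* $\mathsf{call}(\delta)$. The ordinal $\delta$ is its *degree* [8]. A call permission can be split into finitely many permissions of lower degree. These may include *wait permissions* $\mathsf{wait}(s,\delta)$. A wait permission yields $\mathsf{call}(\delta)$ again and again, as long as signal $s$ is unset and lies below the thread's obligations.

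**Heartbeats.** The classical argument for weak fairness [12] gives each configuration a rank and a *helpful* thread. No step raises the rank, and a step of the helpful thread lowers it. The helpful thread changes only when the rank drops.

We cannot hand an obligation to a thread at the moment it becomes helpful, because a running thread gains obligations only in its own steps. Instead, every thread always owes a *heartbeat*, a signal that it sets in its next step. Having set it, the thread briefly has no obligations. If the rank has dropped since its previous step, it splits a call permission kept for this purpose. Otherwise, it waits for the heartbeat of the helpful thread. It then creates a new heartbeat. All heartbeats can have the same level.

### 2.2 Blocking

**Failed Attempts.** We model a thread blocked at a mutex as making failed attempts. A deadlock then becomes an infinite run. An attempt is *overtaken* if the mutex has been released and taken again since the previous attempt. At a strongly fair mutex, a thread is overtaken only finitely often during one acquisition.

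**Refunds.** Each failed attempt costs a call permission. When a thread pays with degree $\varepsilon$, it may register degrees below $\varepsilon$. Whenever it is overtaken at a strongly fair mutex, it receives one call permission for each registered degree. The registrations expire when the acquisition succeeds. The usual mutex rules with release obligations are derivable from this one (Example 1 in Appendix C).

### 2.3 Counting Levels

Consider the minimal mutex example of [17]. One thread polls a flag under a mutex, and another acquires the mutex to set the flag. Under weak fairness, the poller can starve the setter forever. Under strong fairness, the program terminates.

Heartbeats cannot prove this, since scheduling the setter achieves nothing while the mutex is locked. The setter must keep an obligation across its failed attempts. It must also pay for those attempts by waiting for a lower signal. So two levels are needed.

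This pattern can be nested. While the setter's mutex stays locked, a second thread may be starving at a second mutex, and so on. The depth of a program measures how far a scheduler can force such nesting.

To construct a proof, we attach to each configuration a stack of starving threads, following Klarlund's stack assertions [9]. Each of these threads owes a signal, and the levels decrease along the stack. The main difficulty is that the stack can change arbitrarily often between two steps of a thread. We show that a finite stock of thread-local permissions covers all such changes.

## 3 An Example with Many Levels

Let $\prec$ be a decidable well-founded relation on $\mathbb N$, and let $|a|$ be the rank of $a$ in it. Consider the following function.

```
P(a) :=  let m := new_mutex_strong in let d := alloc(false) in
         acquire m;
         fork (acquire m; [d] := true; release m);        // helper
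         while ( let b := random_nat in (if b ≺ a then P(b));
                 release m; acquire m;
                 ¬[d] )
         do skip;
         release m
```

Each activation loops until its helper obtains the mutex. While it holds the mutex, it may run the same protocol for a smaller argument. In Appendix F we show that $P(a)$ terminates fairly and has no proof with $1+|a|$ levels. This one family shows that both bounds of Theorem 3 are optimal.

## 4 Related & Future Work

The closest work is that of Reinhard and Jacobs [17]. From it we take the signal rules, wait permissions, annotated executions, and the idea of following an obligation through the program order graph. Call permissions are due to Jacobs, Bosnacki and Kuiper [8]. Fasse and Jacobs [5] build modular specifications of busy-waiting modules on ghost signals. Our refund is modelled on their specification of fair locks, which exposes a round number to the client.

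LiLi [13], TaDA Live [4], Lilo [11] and Lawyer [14] are further logics for liveness under fair scheduling. Trillium [19] proves that a program refines a model whose fair termination is shown separately. We know of no completeness theorem for fair termination in these logics, and of no characterization of the levels a program needs.

Hostert et al. [7] establish completeness for Iris-based logics, and Zhang et al. [20] do so for logical atomicity. To our knowledge, neither treats fair scheduling. Our Lemma 8 records the whole configuration in an invariant. This is the method of [7], and it goes back to Owicki's auxiliary variables [16].

Complete rules for fair termination of transition systems are classical [1, 2, 12], as is the role of computable ordinals in them. Explicit schedulers have been extended to dynamic thread creation [15]. Our decomposition in Lemma 6 adapts the construction of Rabin measures [9, 10], and Lemma 9 reduces fairness to a well-founded tree in the spirit of Harel [6]. These methods reason about the global state. Our contribution is to realize such measures by thread-local obligations and permissions, and to prove a matching lower bound on levels.

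Our theorems concern closed programs and the logic of Appendix C. Reusable module specifications may need more levels than a whole-program proof. We leave open completeness for such specifications, for a syntactic assertion language, and for Lawyer. Our proofs are not mechanized.

## 5 Conclusion

With a shared invariant, permissions copied at forks, and refunds for overtaken threads, ghost signals prove exactly the fairly terminating programs. The number of levels required is an invariant of the transition graph. It exceeds one exactly when termination depends on strong fairness.

# Appendix

Appendices B and C define the language and the logic and state the theorems. Appendix D proves soundness and the lower bound on levels. Appendix E proves completeness and the matching upper bound. Appendix F bounds the depth.

## A General

Bags are finite multisets. Besides König's lemma, we use two facts.

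- Starting from a bag of ordinals, one cannot infinitely often replace an element by finitely many, possibly zero, smaller ones [3].
- The rank of a computable well-founded tree is a computable ordinal, i.e., it is below $\omega_1^{\mathrm{CK}}$. Every computable ordinal is the rank of some element of a decidable well-founded relation on $\mathbb N$ [18].

## B Language

**Definition 1 (Syntax).** Values form a countable set that includes $\mathsf{unit}$, booleans, natural numbers, infinitely many locations $\ell$, and closed functions $\mathsf{rec}\ f\,x.\,c$. Expressions $e$ are built from variables, values, functions and pure operations, including arithmetic. We identify a closed expression with its value if it has one. Commands and evaluation contexts are

$$c ::= e \mid \mathsf{let}\ x:=c\ \mathsf{in}\ c \mid \mathsf{if}\ e\ \mathsf{then}\ c\ \mathsf{else}\ c \mid e(e) \mid \mathsf{fork}\ c \mid p(\bar e) \mid \mathsf{acquire}\ e,$$

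$$K ::= \square \mid \mathsf{let}\ x:=K\ \mathsf{in}\ c .$$

A *program* is a closed command without locations. Sequencing and loops are the usual abbreviations. At run time there is a further command $\mathsf{acquiring}(\ell,n)$, which never occurs in programs or function bodies.

A heap maps finitely many locations to *cells*. A cell is a value or a mutex $(k,b,n)$. Here $k\in\{\mathsf{plain},\mathsf{weak},\mathsf{strong}\}$ is the kind, $b\in\{\mathsf{free},\mathsf{locked}\}$, and $n$ counts the releases so far. Programs cannot read $n$.

The primitives $p$ are atomic and come in three forms.

- *Allocations.* $\mathsf{alloc}(v)$ and $\mathsf{new\_mutex}_k$ store $v$ and $(k,\mathsf{free},0)$, respectively, at an arbitrary unused location, which they return.
- *Choice.* $\mathsf{random\_nat}$ returns an arbitrary natural number.
- *Accesses.* Reading, writing, compare-and-swap and $\mathsf{release}$ act on one cell $w$. If defined on $w$, they replace it by a determined cell $w'$ and return a determined value. The first three are defined on values only. $\mathsf{release}$ is defined on locked mutexes only and turns $(k,\mathsf{locked},n)$ into $(k,\mathsf{free},n+1)$.

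**Definition 2 (Steps).** A configuration consists of a heap and finitely many threads with IDs in $\mathbb N$. Each thread is *running* a command or is finished. Initially the heap is empty and thread 0 runs the program.

A *step* consists of a source configuration, a thread and a target configuration. Within a context $K$, let, if, calls and primitives reduce as usual. We write $\mathit{body}(f,v)$ for the reduct of the call $f(v)$. A fork returns $\mathsf{unit}$ and starts a thread with the least unused ID. A thread running a value finishes in one step.

The *entry* step reduces $\mathsf{acquire}\ \ell$ to $\mathsf{acquiring}(\ell,0)$. For $\mathsf{acquiring}(\ell,n)$, let $\ell$ hold $(k,b,m)$.

- If $b=\mathsf{free}$, the thread locks the mutex and returns $\mathsf{unit}$.
- If $b=\mathsf{locked}$ and $k\neq\mathsf{plain}$, it makes a *failed attempt* and reduces to $\mathsf{acquiring}(\ell,m)$. The attempt is a *stutter* if $m=n$. It is *overtaken* if $m\ne n$ and $k=\mathsf{strong}$.
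- If $b=\mathsf{locked}$ and $k=\mathsf{plain}$, it has no step.

A running thread that has no step for any other reason *faults*. A step that is not a failed attempt is *proper*.

A stutter leaves the configuration unchanged. Directly after a failed attempt, the thread can stutter.

**Definition 3 (Fairness).** A *run* is a sequence of consecutive steps from the initial configuration. An infinite run is *fair* if:

- **(F1)** whenever a thread is running, it takes a step then or later;
- **(F2)** every thread with infinitely many overtaken attempts takes infinitely many proper steps.

A program is *fault-free* if no thread faults in a reachable configuration. It *terminates fairly* if it is fault-free and has no fair infinite run.

If all mutexes are plain, (F2) is vacuous and (F1) is the fairness notion of [17]. The other two kinds give the standard notions.

**Observation 1.** Consider a program without plain mutexes, and call the semantics without failed attempts *blocking*. The program has a fair infinite run if and only if, in the blocking semantics, it either deadlocks or has an infinite run that is weakly fair to all threads and strongly fair at strong mutexes.

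*Proof.* Delete the failed attempts from a fair infinite run. If finitely many steps remain, then by (F1) all running threads are blocked after the last one. Otherwise, consider a thread that runs forever and takes finitely many proper steps. By (F1) it is blocked infinitely often. If its mutex is strong, then by (F2) the mutex is released finitely often, so it eventually stays locked.

Conversely, extend a deadlock by failed attempts in round-robin order. Into an infinite blocking run, insert at each configuration one failed attempt for each blocked thread. Weak fairness gives (F1). A thread that stays at a strong mutex forever eventually sees no more releases, by strong fairness. This gives (F2). ∎

## C Logic

The proof author chooses an ordinal $\lambda$, an ordinal bound on degrees, and a set of ghost values containing 0. A *signal* is a pair $s\in\mathbb N\times\lambda$, and its second component is its level $\mathrm{lev}(s)$. We write $s<O$ if $\mathrm{lev}(s)<\mathrm{lev}(s')$ for all $s'\in O$. A *permission of degree $\delta$* is $\mathsf{call}(\delta)$ or $\mathsf{wait}(s,\delta)$.

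**Definition 4 (Assertions).** An *address* is a location, a signal, or a ghost location $g_0,g_1,\dots$. Its *content* is, respectively, a cell, one of $\mathsf{new},\mathsf{unset},\mathsf{set}$, or a ghost value.

A *logical heap* is a possibly infinite partial map from addresses to pairs of a content and a fraction in $(0,1]$. Two logical heaps can be added if, on common addresses, contents agree and fractions sum to at most 1.

A *logical state* $(o,\Pi,H)$ consists of a finite set $o$ of signals or $o=\bot$, a bag $\Pi$ of permissions, and a logical heap $H$. States are added componentwise. At most one summand may have $o\neq\bot$.

An *assertion* is a set of logical states closed under adding states. The connective $*$ is addition lifted to sets, and $\exists$ is union. The basic assertions are:

- $\mathsf{obs}(O)$, which says that $o=O$;
- $\mathsf{perms}(\Pi)$, which says that the bag includes $\Pi$ (we write a single permission without $\mathsf{perms}$);
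- $x\mapsto_q w$, which says that $x$ has content $w$ with fraction at least $q$ (we omit $q=1$).

An assertion is *shared* if it depends on the logical heap only.

**Definition 5 (View Shifts).** The relation $\Rrightarrow$ is the least relation on assertions that contains inclusion, is closed under transitivity, framing and arbitrary unions on the left, and contains:

$$\begin{array}{ll}
\text{Ghost} & g_i\mapsto w\ \Rrightarrow\ g_i\mapsto w'\\
\text{Init} & \mathsf{obs}(O) * s\mapsto\mathsf{new}\ \Rrightarrow\ \mathsf{obs}(O\cup\{s\}) * s\mapsto\mathsf{unset}\\
\text{Set} & \mathsf{obs}(O\uplus\{s\}) * s\mapsto\mathsf{unset}\ \Rrightarrow\ \mathsf{obs}(O) * s\mapsto\mathsf{set}\\
\text{Split} & \mathsf{call}(\delta)\ \Rrightarrow\ \mathsf{perms}(\Pi)\quad\text{if all degrees in }\Pi\text{ are below }\delta\\
\text{Wait} & W\ \Rrightarrow\ W*\mathsf{call}(\delta)\quad\text{if } W=\mathsf{obs}(O)*\mathsf{wait}(s,\delta)*s\mapsto_q\mathsf{unset}\text{ and } s<O.
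\end{array}$$

A proof fixes a shared assertion $J$, the *invariant*, and a set $\Gamma$ of triples for calls $f(v)$. We write $A\Rrightarrow_J B$ for $A*J\Rrightarrow B*J$. Postconditions map results to assertions.

The *primitive axioms* are:

- $[\mathsf{True}]\,p(\bar v)\,[r.\ r\mapsto w]$ for an allocation of the cell $w$, with $r$ a location;
- $[\mathsf{True}]\,\mathsf{random\_nat}\,[r.\ r\in\mathbb N]$;
- $[\ell\mapsto_q w]\,p(\bar v)\,[r.\ r=v\wedge\ell\mapsto_q w']$ for an access to $\ell$ that turns $w$ into $w'$ and returns $v$, where $q=1$ unless $w'=w$.

**Definition 6 (Acquire Invariants).** Let $I(n,D)$ be assertions indexed by $n\in\mathbb N$ and finite sets $D$ of degrees. Put

$$\mathit{pay}_I(n,D):=\exists\varepsilon.\ \exists\text{ finite }D'\subseteq D\cup\{\delta\mid\delta<\varepsilon\}.\ \mathsf{call}(\varepsilon)*I(n,D').$$

We call $I$ an *acquire invariant* for $\ell$ and $B$ if there are assertions $R(n,D,w)$, with $w$ ranging over mutexes, such that for all $n,D,k,m$:

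- **(A1)** $I(n,D)*J\Rrightarrow\exists w.\ \ell\mapsto w*R(n,D,w)$.
- **(A2)** $\ell\mapsto(k,\mathsf{locked},m)*R(n,D,(k,\mathsf{free},m))\Rrightarrow B(\mathsf{unit})*J$.
- **(A3)** If $k\ne\mathsf{plain}$ and $w=(k,\mathsf{locked},m)$, then $\ell\mapsto w*R(n,D,w)*F\Rrightarrow\mathit{pay}_I(m,D)*J$.

In (A3), the refund $F$ consists of one $\mathsf{call}(\delta)$ for each $\delta\in D$ if $k=\mathsf{strong}$ and $m\ne n$. Otherwise $F=\mathsf{True}$.

**Definition 7 (Proof Relation).** The relation $\vdash$ on triples for closed commands is defined inductively by the following rules.

$$\text{Val}\ \frac{}{\{B(v)\}\,v\,\{B\}}\qquad
\text{Let}\ \frac{\{A\}\,c\,\{C\}\qquad\forall v.\ \{C(v)\}\,c'[v/x]\,\{B\}}{\{A\}\,\mathsf{let}\ x:=c\ \mathsf{in}\ c'\,\{B\}}$$

$$\text{If}\ \frac{b\text{ boolean}\qquad\{A\}\,c_b\,\{B\}}{\{A\}\,\mathsf{if}\ b\ \mathsf{then}\ c_{\mathsf{true}}\ \mathsf{else}\ c_{\mathsf{false}}\,\{B\}}\qquad
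\text{Call}\ \frac{(\{A\}\,f(v)\,\{B\})\in\Gamma}{\{\mathsf{call}(\delta)*A\}\,f(v)\,\{B\}}$$

$$\text{Fork}\ \frac{\{\mathsf{obs}(O')*\mathsf{perms}(\Pi)*A\}\,c\,\{\mathsf{obs}(\emptyset)\}}{\{\mathsf{obs}(O\uplus O')*\mathsf{perms}(\Pi)*A\}\,\mathsf{fork}\ c\,\{r.\ r=\mathsf{unit}\wedge\mathsf{obs}(O)*\mathsf{perms}(\Pi)\}}$$

$$\text{Atomic}\ \frac{\forall i.\ [P_i]\,p(\bar v)\,[Q_i]\qquad A*J\Rrightarrow\exists i.\,P_i*R_i\qquad\forall i,v.\ Q_i(v)*R_i\Rrightarrow B(v)*J}{\{A\}\,p(\bar v)\,\{B\}}$$

$$\text{Acquire}\ \frac{I\text{ is an acquire invariant for }\ell\text{ and }B}{\{\mathit{pay}_I(0,\emptyset)\}\,\mathsf{acquire}\ \ell\,\{B\}}$$

$$\text{Shift}\ \frac{A\Rrightarrow_J A'\qquad\{A'\}\,c\,\{B'\}\qquad\forall v.\ B'(v)\Rrightarrow_J B(v)}{\{A\}\,c\,\{B\}}$$

$$\text{Exists}\ \frac{\forall i.\ \{A_i\}\,c\,\{B\}}{\{\exists i.\,A_i\}\,c\,\{B\}}\qquad
\text{Frame}\ \frac{\{A\}\,c\,\{B\}}{\{A*C\}\,c\,\{r.\ B(r)*C\}}$$

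Index sets may be empty.

Let $\mathit{init}$ assert full ownership of all ghost locations with content 0 and all signals with content $\mathsf{new}$. A program $c$ is *provable with $\lambda$ levels* if there are $J,\Gamma,\Pi,A$ such that:

1. $\vdash\{A'\}\,\mathit{body}(f,v)\,\{B'\}$ for every triple $\{A'\}\,f(v)\,\{B'\}$ in $\Gamma$;
2. $\mathit{init}*\mathsf{obs}(\emptyset)*\mathsf{perms}(\Pi)\Rrightarrow A*J$;
3. $\vdash\{A\}\,c\,\{\mathsf{obs}(\emptyset)\}$.

**Example 1 (Release Obligations).** Let $\ell$ be a strong mutex with a shared lock invariant $P$. Reserve signals $r_0,r_1,\dots$ of one level. When $\ell$ has count $m$, let $J$ own the mutex cell, the set signals $r_j$ with $j<m$, and the new signals $r_j$ with $j>m$. In addition, $J$ owns $r_m\mapsto\mathsf{new}*P$ if $\ell$ is free, and $r_m\mapsto_{1/2}\mathsf{unset}$ otherwise. If $r_0<O$, we obtain

$$\{\mathsf{call}(3)*\mathsf{obs}(O)\}\ \mathsf{acquire}\ \ell\ \{\exists m.\ \mathsf{obs}(O\cup\{r_m\})*r_m\mapsto_{1/2}\mathsf{unset}*P\}.$$

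To see this, take $I(n,D):=(D=\{1\})\wedge\mathsf{obs}(O)*\mathsf{wait}(r_n,0)$ and pay for the entry with $\mathsf{call}(2)$. An overtaken thread turns its refund into $\mathsf{wait}(r_m,0)$. Every failed attempt is paid for by waiting for $r_m$. Releasing the mutex sets $r_m$.

**Definition 8 (Depth).** A *region* is a non-empty set $Z$ of steps between reachable configurations in which every target is also a source. We write $z\in Z$ if the configuration $z$ is a source. We write $Z|z$ for the region of all steps that lie on paths from $z$ within $Z$.

Every region is *0-deep*. For $\lambda>0$, a region $Z$ is *$\lambda$-deep* if the following hold for every $z\in Z$ and every thread $t$ running in $z$:

- **(R1)** $Z|z$ contains a step of $t$.
- **(R2)** If $Z|z$ contains no proper step of $t$, then for every $\mu<\lambda$ it includes a $\mu$-deep region without overtaken attempts of $t$.

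The *depth* of a program is the least $\lambda$ for which it has no $\lambda$-deep region, or $\infty$ if there is no such ordinal.

If $Z$ is $\lambda$-deep, then $Z$ and every $Z|z$ are $\mu$-deep for all $\mu\le\lambda$. We call a mutex *contended* in a configuration if some thread is acquiring it.

**Theorem 1 (Soundness and Completeness).** *A program terminates fairly if and only if it is provable with $\lambda$ levels for some ordinal $\lambda$.*

**Theorem 2 (Levels).** *A program is provable with $\lambda$ levels if and only if it is fault-free and has depth at most $\lambda$.*

**Theorem 3 (Bounds).** *Let $c$ terminate fairly.*

1. *The depth of $c$ is at most 1 if and only if no infinite run satisfies (F1). In particular, this holds if $c$ creates no strong mutex.*
2. *If at most $k$ strong mutexes are contended in each reachable configuration, the depth is at most $k+1$. For every $k\ge1$, some such program attains this bound.*
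3. *If values are effectively coded and pure operations are computable, the depth is a computable ordinal. The supremum of these depths over all $c$ is $\omega_1^{\mathrm{CK}}$.*

## D Soundness

### D.1 Annotated Semantics

**Definition 9 (Annotated Steps).** An *annotated configuration* is a configuration together with a content for every signal. Each running thread $t$ also has a finite set $O_t$ of signals, a bag $\Pi_t$ of permissions, and a finite set $D_t$ of degrees.

The *ghost moves* of $t$ are Init, Set, Split and Wait. They act on $O_t$, $\Pi_t$ and the signal contents as in Definition 5, with the same side conditions.

An *annotated step* over a step of $t$ has three phases.

1. *Refund.* If the step is an overtaken attempt, $\mathsf{call}(\delta)$ is added to $\Pi_t$ for each $\delta\in D_t$.
2. *Ghost moves.* Thread $t$ performs finitely many ghost moves.
3. *Settlement.* This depends on the step.
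   - A call *pays* by removing a call permission.
   - An entry or failed attempt *pays* by removing some $\mathsf{call}(\varepsilon)$. It replaces $D_t$ by a finite subset of $D_t\cup\{\delta\mid\delta<\varepsilon\}$.
   - A successful acquisition empties $D_t$.
   - A fork partitions $O_t$ between parent and child. Each of them receives a sub-bag of $\Pi_t$, and the two sub-bags may overlap. The child starts with $D=\emptyset$.
   - Finishing requires $O_t=\emptyset$.
   - Other steps require nothing.

An *initial* annotated configuration is obtained as follows. Start with the initial configuration, all signals new, $O_0=D_0=\emptyset$ and any $\Pi_0$. Then perform finitely many ghost moves of thread 0.

In every annotated configuration reachable from an initial one, each unset signal belongs to $O_t$ for exactly one running thread, its *holder*. Moreover, $D_t=\emptyset$ unless $t$ is acquiring. A signal that is set stays set.

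**Definition 10 (Strategies).** A *strategy* with $\lambda$ levels is a set $\mathcal S$ of reachable annotated configurations that contains an initial one and has the following property. For every member and every step from its underlying configuration, some annotated step over that step leads to a member.

### D.2 From Proofs to Strategies

**Lemma 1.** *A program that is provable with $\lambda$ levels is fault-free and has a strategy with $\lambda$ levels.*

*Proof.* Label the run-time command of an acquiring thread $t$ by $D_t$. For each acquire invariant $I$ for $\ell$ and $B$, add the axiom $\{I(n,D)\}\,\mathsf{acquiring}_D(\ell,n)\,\{B\}$.

Given contents for the ghost locations, an annotated configuration determines a *full heap* $H$. It holds all cells, signals and ghost locations with fraction 1. The *view* of $t$ is the logical state $(O_t,\Pi_t,H)$.

*Claim (a).* Suppose the view of $t$ is $a+f$ with $a\in A$, and $A\Rrightarrow B$. Then ghost moves of $t$ and updates of ghost locations can turn the view into $b+f$ with $b\in B$.

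We use induction on $\Rrightarrow$. Each axiom determines $O_t$ if it needs it, owns the permissions it uses, and fully owns every address it changes. So the corresponding move is enabled and leaves $f$ intact. Framing enlarges $f$. Inclusion, transitivity and union are immediate.

*Claim (b).* Suppose $t$ runs $K[c]$, its view is $a+f$ with $a\in A*J$, and $\vdash\{A\}\,c\,\{B\}$.

- If $c$ is a value, the view can be turned as in (a) into $b+f$ with $b\in B(c)*J$.
- Otherwise, $t$ does not fault. Over every step from $K[c]$ to $K[c']$ there is an annotated step, with updates of ghost locations, after which the view is $a'+f$, where $a'\in A'*J$ and $\vdash\{A'\}\,c'\,\{B\}$ for some $A'$.
- At a fork, the new view has a further summand, which is a logical heap for the child. Together with the child's obligations and permissions, it satisfies the precondition of a derivable triple for the child's command with postcondition $\mathsf{obs}(\emptyset)$.

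We use induction on the derivation. Extra permissions disable no ghost move, so a refund taken between ghost moves can be moved to the front.

- *Val.* There is nothing to do.
- *Exists.* Choose an index whose precondition holds.
- *Frame.* Add the framed state to $f$ and use the hypothesis. If $c$ is not a value, apply Frame to the new derivation.
- *Shift.* Apply (a) and then the hypothesis. If $c$ is a value, apply (a) again. Otherwise, apply Shift to the new derivation to restore $B$.
- *Let.* If the bound command is a value $v$, the hypothesis establishes $C(v)*J$, and the second premise is the new derivation. Otherwise, use the hypothesis in the larger context and apply Let again.
- *If.* The premise is the new derivation.
- *Call.* Pay with $\mathsf{call}(\delta)$. The new derivation is the one for the body.
- *Fork.* Give the child $O'$, a copy of $\Pi$, and the summand that satisfies $A$. The parent keeps everything else, including $\Pi$. Both bags are sub-bags of $\Pi_t$. The parent's new derivation is Val.
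- *Atomic.* By (a) we reach some $P_i*R_i$. So the primitive is defined, and each outcome $v$ establishes $Q_i(v)*R_i$ and leaves $f$ intact. Conclude with (a) and Val.
- *Acquire.* The witnesses of $\mathit{pay}_I(0,\emptyset)$ give the settlement. The new derivation is the added axiom.
- *Added axiom.* By (a) and (A1), $\ell$ holds a mutex, so $t$ does not fault. On success, use (A2) and Val. On a failed attempt, the refund is exactly $F$. Then (A3) gives the settlement and the precondition of the added axiom.

This proves (b).

Let $\mathcal S$ consist of the reachable annotated configurations whose full heap, for some ghost contents, splits into a part satisfying $J$ and one part $H_t$ per thread, subject to the following condition. For each running $t$, the state $(O_t,\Pi_t,H_t)$ satisfies the precondition of a derivable triple for $t$'s command with postcondition $\mathsf{obs}(\emptyset)$.

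By (a), $\mathcal S$ has an initial member. For closure under steps, apply (b) with $K=\square$ and with $f$ the heaps of the other threads. Since $J$ is shared, any obligations and permissions in the summand for $J$ can be moved to the summand for $t$. A thread that runs a value reaches $O_t=\emptyset$, so it can finish.

Hence $\mathcal S$ is a strategy. Every reachable configuration underlies a member, so by (b) no thread faults. ∎

### D.3 Soundness Proof

As in [17], the *program order tree* of a run has the occurrences of steps as its nodes. The children of a step are the next step of the same thread and, for a fork, the first step of the new thread. A downward path is *starving* if it has finitely many proper steps and infinitely many overtaken attempts.

We define the *size* of a command as follows. Expressions have size 0. Calls, primitives, $\mathsf{acquire}$ and $\mathsf{acquiring}$ have size 1. Let, if and fork have size 1 plus the sizes of their subcommands. Substituting values preserves size.

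**Lemma 2.** *On an infinite non-starving path of an annotated run, some signal is waited for infinitely often.*

*Proof.* Suppose not. To each moment on the path, including those between ghost moves, we assign a bag $M$ of ordinals. With $t$ the current thread, $M$ contains:

- one $\delta$ for each $\mathsf{call}(\delta)$ in $\Pi_t$;
- for each $\mathsf{wait}(s,\delta)$ in $\Pi_t$, one $\delta$ per future Wait move for $s$ on the path;
- for each $\delta\in D_t$, one $\delta$ per future overtaken attempt on the path before the next proper step.

By assumption, $M$ is finite. A Wait move or a refund removes at least the copies that it adds. Init, Set, emptying $D_t$ and following a fork edge add nothing. A Split or a payment replaces one element by finitely many smaller ones.

So the path has finitely many payments. Along every edge that leaves a step without payment, the size of the command decreases. Hence the path is finite, a contradiction. ∎

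**Lemma 3.** *Every infinite run has an infinite non-starving path.*

*Proof.* Suppose there are finitely many proper steps. Then there are finitely many threads, and each is overtaken at most once after the last proper step. One of them takes infinitely many steps, and these form the path.

Otherwise, apply König's lemma to the subtree of proper steps and their ancestors. A failed attempt has at most one child. So an infinite path in this subtree has infinitely many proper steps. ∎

**Lemma 4 (Lower Bound).** *A program that has a strategy with $\lambda$ levels has no $\lambda$-deep region.*

*Proof.* Fix the strategy. For a region $Z$, a *$Z$-play* is a sequence of annotated steps between members that starts over a configuration of $Z$, and whose underlying steps are in $Z$ or are stutters. We prove the following by induction on $\nu$.

> $(\ast_\nu)$ Let $Z$ be $\nu$-deep, let $S$ be a member over a configuration of $Z$, and let $s$ be unset in $S$ with $\mathrm{lev}(s)<\nu$. Then some finite $Z$-play from $S$ sets $s$.

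We first note a consequence of $(\ast_\nu)$. Let $Z$ be $\nu$-deep, and suppose every finite $Z$-play from $S$ can be extended to perform a certain task. Then some infinite $Z$-play from $S$ performs the task infinitely often and waits only finitely often for each signal of level below $\nu$. Indeed, we alternate between performing the task and setting the finitely many such signals that are currently unset. We call this *interleaving*.

To prove $(\ast_\nu)$, let $\mu=\mathrm{lev}(s)<\nu$, and suppose that no finite $Z$-play from $S$ sets $s$. We construct an infinite $Z$-play from $S$ with two properties:

1. The steps of the successive holders of $s$ form an infinite non-starving path.
2. Every signal of level below $\mu$ is waited for finitely often.

A holder of $s$ can wait only below level $\mu$, so this contradicts Lemma 2.

*Case 1: at the end $z$ of every finite $Z$-play from $S$, the current holder has a proper step in $Z|z$.* Every such play can then be extended until the holder takes a proper step. If $s$ changes hands on the way, the fork itself is such a step. Since $Z$ is $\mu$-deep, we interleave this task using $(\ast_\mu)$.

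*Case 2: some finite $Z$-play from $S$ ends at a $z$ where the holder $t$ has no proper step in $Z|z$.* Then $t$ remains the holder in all continuations.

- If $\mu=0$, we use (R1) to reach a step of $t$. It is a failed attempt, after which we let $t$ stutter forever.
- If $\mu>0$, we use (R2) to move into a $\mu$-deep region $Z'\subseteq Z|z$ without overtaken attempts of $t$. By (R1) for $Z'$, a step of $t$ is always reachable in $Z'$. We interleave this task in $Z'$ using $(\ast_\mu)$.

This proves $(\ast_\nu)$.

Now suppose $Z$ is $\lambda$-deep. Some member lies over a configuration of $Z$. Interleaving the task "take a step in $Z$" gives an infinite annotated run that waits for every signal only finitely often. This contradicts Lemmas 2 and 3. ∎

**Lemma 5.** *A program with a fair infinite run has depth $\infty$.*

*Proof.* We show by induction on $\lambda$ that the steps of any suffix of the run form a $\lambda$-deep region $Z$.

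Every $Z|z$ includes a suffix that starts at $z$, so (F1) gives (R1). If $Z|z$ has no proper step of $t$, then by (F2) some later suffix has no overtaken attempt of $t$. By induction, that suffix is $\mu$-deep for all $\mu<\lambda$. This gives (R2). ∎

## E Completeness

### E.1 Decomposing the Transition Graph

**Lemma 6.** *Let $X$ be a set of reachable configurations. Let $E$ be a set of steps inside $X$ that contains all stutters at configurations of $X$ and includes no $\lambda$-deep region. Then $X$ can be partitioned into blocks indexed by ordinals so that no step in $E$ raises the index. Moreover, writing $E_B$ for the steps of $E$ inside a block $B$, each block has one of three types.*

- ***Final:*** *$E_B=\emptyset$.*
- ***Idle, with thread $t$:*** *$\lambda\geq1$, thread $t$ is running throughout $B$, and $E_B$ has no step of $t$.*
- ***Starved, with thread $t$ and level $\mu$:*** *$1\le\mu<\lambda$, thread $t$ is acquiring throughout $B$, and $E_B$ has no proper step of $t$. The set $E_B^-$, obtained from $E_B$ by removing the overtaken attempts of $t$, includes no $\mu$-deep region.*

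*Proof.* We remove blocks by transfinite recursion. Let $Y\neq\emptyset$ be the set of remaining configurations, and let $Z$ be the set of steps of $E$ inside $Y$.

If some $z\in Y$ has no outgoing step in $Z$, we remove $\{z\}$ as a final block.

Otherwise $Z$ is a region. It is not $\lambda$-deep, so $\lambda\ge1$. If (R1) fails for some $z$ and $t$, we remove the configurations of $Z|z$ as an idle block.

If (R1) holds everywhere, then (R2) fails for some $z$, $t$ and $\mu<\lambda$. We remove the configurations of $Z|z$ as a starved block. In $Z|z$, thread $t$ has a step but no proper step, so it is acquiring throughout. After its failed attempt it can stutter, and this stutter lies in $Z|z$. The stutter alone is a 0-deep region without overtaken attempts. Hence $\mu\geq1$.

Each block is closed under $Z$ when it is removed. So no step in $E$ leads to a later block. ∎

Suppose the program has no $\lambda$-deep region. We apply Lemma 6 to all reachable configurations and all steps between them. We then apply it recursively to $(B,E_B^-,\mu)$ for every starved block $B$ of level $\mu$. This gives a forest of blocks.

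**Stacks.** Levels decrease along each branch of the forest. So every reachable configuration lies in a finite *stack* of nested blocks $B_1,\dots,B_r$. The last one is final or idle, and the others are starved. We write $\alpha_j$, $t_j$ and $\mu_j$ for the index, thread and level of $B_j$, and we put $\mu_0=\lambda$.

**Degrees.** Let $\kappa$ be an ordinal above all indices. The *degree* of $B_j$ is

$$d(B_j):=3\cdot(\kappa\cdot\mu_{j-1}+\alpha_j).$$

Suppose $B'$ is a sibling of $B$ with lower index, or a proper descendant of $B$ or of such a sibling. Then

$$d(B')+2<d(B).\tag{1}$$

**Steps and stacks.** Take any step and follow it down the stack of its source. We reach a unique position $j$ such that the step lies in $E^-_{B_i}$ for all $i<j$ and one of the following holds.

- The step *descends*: its target lies in a sibling of $B_j$ with lower index.
- The step *confirms* $B_j$: it lies in $E_{B_j}$, and either $B_j$ is idle, or $B_j$ is starved and the step is an overtaken attempt of $t_j$.

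We say that the step *acts at* $j$. It *keeps* all positions $i<j$, and it also keeps $j$ if it confirms.

An *episode* at position $i$ is a maximal stretch of a run in which the stacks have length at least $i$ and all steps keep $i$. The block $B_i$ is constant during an episode. If it is idle, $t_i$ takes no step during the episode. If it is starved, $t_i$ takes no proper step.

### E.2 Constructing a Strategy

**Lemma 7 (Upper Bound).** *A program without $\lambda$-deep regions has a strategy with $\lambda$ levels.*

*Proof.* We annotate every finite run step by step, so that the annotation of a step depends only on the run up to and including that step. The annotated configurations obtained in this way form a strategy.

We maintain three conditions for each thread $u$. They hold when $u$ is created and directly after each of its steps, except the finishing one. They refer to the stack and the episodes current at that moment. We say that $u$ *owns* a starved block whose thread is $u$.

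- **(S1)** $O_u$ consists of a *heartbeat* of level 0 and, for each block $B_j$ that $u$ owns, one signal of level $\mu_j$. This is the *signal of the episode*, and it stays the same during the episode.
- **(S2)** $D_u$ is the set of degrees of the blocks that $u$ owns.
- **(S3)** For each $j$, the bag $\Pi_u$ contains $\mathsf{call}(d(B_j)+2)$. It also contains either $\mathsf{call}(d(B_j)+1)$ or $\mathsf{wait}(s,d(B_j))$, where $s$ is the signal of the episode at $j$.

For an idle block, the signal of the episode is the heartbeat that $t_j$ holds throughout the episode. If $\lambda=0$, all blocks are final and we omit the heartbeats.

Initially, we choose $\Pi_0$ as required by (S3) and initialize a heartbeat. Thread 0 is not acquiring, so it owns no block.

Now let $u$ take a step. Consider all steps since the previous step of $u$, or since its creation, up to and including the present one. Let $j$ be the least position at which one of them acts. Let $B_j$ be the block at that position before these steps, and put $d=d(B_j)$. The episodes at positions below $j$ still continue, and those at positions above $j$ have ended.

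Thread $u$ first sets its heartbeat and the signals it holds for ended episodes. Its remaining obligations belong to positions at most $j$ and have level at least 1. It then obtains a call permission as follows.

1. *One of the steps descends at $j$.* Then the episode at $j$ has ended too, and the current block at $j$ is a sibling of $B_j$ with lower index. Thread $u$ uses $\mathsf{call}(d+2)$ from (S3).

In the remaining cases, the episode at $j$ continues and one of the steps confirms $B_j$.

2. *$B_j$ is idle.* Then $t_j\ne u$. The heartbeat of $t_j$ is unset and lies below all obligations of $u$. If necessary, $u$ splits $\mathsf{call}(d+1)$ into a wait permission of degree $d$ for this heartbeat. It waits and obtains $\mathsf{call}(d)$.

3. *$B_j$ is starved and $t_j\neq u$.* The confirming step is a step of $t_j$ within the episode. By (S1) for $t_j$, the signal of the episode has been initialized, and it is still unset. The obligations of $u$ belong to positions below $j$, so their levels exceed $\mu_j$. As in case 2, $u$ waits for this signal and obtains $\mathsf{call}(d)$.

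4. *$B_j$ is starved and $t_j=u$.* The confirming step is the present one, so it is an overtaken attempt. By (S2), its refund contains $\mathsf{call}(d)$.

Call a block of the current stack *new* if its episode began after the conditions last held for $u$. In all four cases, $u$ still has the permissions of (S3) for the other blocks. It also has one further call permission, of degree at least $d$.

By (1), every new block $B'$ satisfies $d(B')+2<d$. If there are new blocks, $u$ splits the further permission into:

- $\mathsf{call}(d(B')+2)$ and $\mathsf{call}(d(B')+1)$ for each new block $B'$;
- a *spare* $\mathsf{call}(\varepsilon)$, where $\varepsilon$ is the largest degree of a new block plus 1.

If there are no new blocks, the further permission itself is the spare. Now (S3) holds without the spare.

Unless it is finishing, $u$ initializes a new heartbeat and a signal of the required level for each new block that it owns. This gives (S1). It remains to settle the step.

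- *Entry or failed attempt.* Thread $u$ pays with the spare. The degrees of the old blocks that it owns are already in $D_u$. Those of the new blocks are below the degree of the spare. So $u$ can establish (S2).
- *Any other step.* Afterwards $u$ is not acquiring. So it owns no block and $D_u=\emptyset$. A call is paid with the spare. A finishing thread has no obligations left.
- *Fork, in addition.* Thread $u$ initializes a second heartbeat and passes it to the child, together with a copy of $\Pi_u$. The child is not acquiring, so it satisfies (S1)–(S3). ∎

### E.3 From Strategies to Proofs

**Lemma 8.** *A fault-free program that has a strategy $\mathcal S$ with $\lambda$ levels is provable with $\lambda$ levels.*

*Proof.* The *record* of a running thread $t$ with command $c_t$ is $(c_t,O_t,\Pi_t,D_t)$. We use records as ghost values. For $S\in\mathcal S$, let $\langle S\rangle$ assert ownership of:

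- all cells and all signals, with their contents in $S$ and fraction 1;
- half of $g_t$, holding the record of $t$, for each running thread $t$;
- all of $g_t$, holding 0, for every other $t\in\mathbb N$.

Define

$$J:=\exists S\in\mathcal S.\ \langle S\rangle,$$

$$T(t,c,D):=\exists O,\Pi.\ g_t\mapsto_{1/2}(c,O,\Pi,D)*\mathsf{obs}(O)*\mathsf{perms}(\Pi),$$

and write $T(t,c)$ for $T(t,c,\emptyset)$. Let $\Gamma$ consist of all triples

$$\{T(t,K[\mathit{body}(f,v)])\}\ f(v)\ \{r.\ T(t,K[r])\}.$$

*Replaying a step.* From $T(t,c,D)*J$ we obtain a member $S$ in which $t$ runs $c$ with $D_t=D$. We then own $\mathsf{obs}(O_t)$, $\mathsf{perms}(\Pi_t)$, all cells, all signals and all of $g_t$.

For a step of $t$, choose an annotated step over it that leads to a member $S'$. Each of its ghost moves is an instance of the view shift with the same name. So once the refund is supplied and the affected cell is updated, we can perform these moves and update $g_t$ by Ghost.

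Except for forks and finishing steps, this yields $\langle S'\rangle*T(t,c',D')$ for the new command $c'$ and set $D'$. It also yields the permission paid, if there is one. For the finishing step, we reset $g_t$ to 0 and obtain

$$T(t,v)\Rrightarrow_J\mathsf{obs}(\emptyset).\tag{2}$$

*Main claim.* For all $t$, $K$ and closed commands $c$ without $\mathsf{acquiring}$,

$$\vdash\{T(t,K[c])\}\ c\ \{r.\ T(t,K[r])\}.\tag{3}$$

We use induction on the size of $c$. If $K[c]$ faults regardless of the heap, then $T(t,K[c])*J$ is empty, because the program is fault-free. Then (3) follows from Shift and Exists with an empty index set. The other cases are as follows.

- *Value.* Use Val.
- *Let.* Apply the hypothesis to the bound command in the larger context. For each result, replay the substitution step using Shift, and apply the hypothesis to the body.
- *If.* Replay the step using Shift, and apply the hypothesis to the chosen branch.
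- *Call.* Replaying gives $T(t,K[f(v)])\Rrightarrow_J\exists\delta.\ \mathsf{call}(\delta)*T(t,K[\mathit{body}(f,v)])$. Use Exists and Call.
- *Primitive.* Use Atomic, indexed by the members in which $t$ runs $K[c]$. Since $t$ does not fault, each such member provides the precondition of a primitive axiom. Let $R_i$ be the remaining resources. Each result consistent with $Q_i$ and $R_i$ is the result of a step. In particular, an allocated location is unused, because $R_i$ fully owns all existing cells. Replay this step.
- *Acquire.* Put $I(n,D):=T(t,K[\mathsf{acquiring}(\ell,n)],D)$. Let $R(n,D,w)$ be the union, over the matching members in which $\ell$ holds $w$, of the resources in $I(n,D)*\langle S\rangle$ other than this cell. Fault-freedom gives (A1). Replaying a success gives (A2), and replaying a failed attempt gives (A3). Replaying the entry gives $T(t,K[c])\Rrightarrow_J\mathit{pay}_I(0,\emptyset)$.
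- *Fork.* Let $c=\mathsf{fork}\ c'$. The member $S$ determines the ID $u$ of the child, and $J$ owns all of $g_u$. Replay the ghost moves and write the two new records. This restores $J$ and leaves
$$\mathsf{obs}(O\uplus O')*\mathsf{perms}(\Pi)*g_t\mapsto_{1/2}(K[\mathsf{unit}],O,\Pi_1,\emptyset)*g_u\mapsto_{1/2}(c',O',\Pi_2,\emptyset)$$
with $\Pi_1,\Pi_2\subseteq\Pi$. Apply Exists, frame the half of $g_t$, and apply Fork with the half of $g_u$ as $A$. The child's precondition implies $T(u,c')$. So the premise of Fork follows from the hypothesis with $K=\square$ and from (2).

Applied to function bodies, (3) validates $\Gamma$. Replaying the initial ghost moves and writing the record of thread 0 gives

$$\mathit{init}*\mathsf{obs}(\emptyset)*\mathsf{perms}(\Pi_0)\Rrightarrow T(0,c)*J$$

for the program $c$. Finally, (3) and (2) give $\vdash\{T(0,c)\}\,c\,\{\mathsf{obs}(\emptyset)\}$. ∎

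### E.4 Completeness Proof

**Lemma 9.** *A program without fair infinite runs has an ordinal depth. If its step relation is computable, so is this ordinal.*

*Proof.* Fix a computable sequence $u_1,u_2,\dots$ in which every thread ID occurs infinitely often. We define a tree $\mathcal T$, ordered by extension. Apart from the empty root, its nodes are the finite runs cut into segments $\pi_0,\dots,\pi_n$, such that for each $i\ge1$ the segment $\pi_i$ is non-empty and one of the following holds:

- (a) $u_i$ is not running at the start of $\pi_i$.
- (b) $\pi_i$ contains a proper step of $u_i$.
- (c) $\pi_i$ contains a step of $u_i$, and no later segment contains an overtaken attempt of $u_i$.

An infinite branch gives an infinite run that satisfies (F1). If a thread $t$ is overtaken infinitely often in this run, then (b) holds for all large $i$ with $u_i=t$. So the run is fair. Hence $\mathcal T$ is well-founded.

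*Claim.* Suppose a node ends at a configuration $z$ of a $(1+\alpha)$-deep region $Z$. Suppose also that $Z$ has no overtaken attempt of any $u_i$ for which (a) and (b) fail. Then the node has rank at least $\alpha$.

We use induction on $\alpha$. Let $\beta<\alpha$ and $t=u_{n+1}$. We append a segment within $Z$ as follows.

- If $t$ is not running, take any step.
- If $t$ is running and $Z|z$ has a proper step of $t$, take a path that ends with such a step.
- Otherwise, use (R2) to move into a $(1+\beta)$-deep region $Z'\subseteq Z|z$ without overtaken attempts of $t$. By (R1), continue in $Z'$ up to and including a step of $t$.

The resulting child satisfies the hypotheses for $\beta$, with region $Z$ or $Z'$. So it has rank at least $\beta$. This proves the claim.

Let $\rho$ be the rank of the root. Every region is reached by a node that consists of a single segment $\pi_0$, and this node has rank below $\rho$. So no region is $(1+\rho)$-deep. If the step relation is computable, then so are $\mathcal T$ and $\rho$. ∎

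*Proof of Theorem 2.* Lemmas 1 and 4 give the direction from left to right. Lemmas 7 and 8 give the converse. ∎

*Proof of Theorem 1.* By Lemmas 5 and 9, the depth is an ordinal if and only if there is no fair infinite run. Now apply Theorem 2. ∎

## F Bounds on the Depth

We prove Theorem 3. Throughout, the program terminates fairly.

### F.1 Upper Bounds

**Part 1.** In a 1-deep region, (R1) lets us schedule the running threads among $u_1,u_2,\dots$ in turn. This gives an infinite run that satisfies (F1).

Conversely, take such a run. Let $Z$ consist of its steps and all stutters at its configurations. Then (R1) holds. If $t$ has no proper step in $Z|z$, it has a failed attempt there, and hence a stutter. This stutter is a 0-deep region without overtaken attempts. So $Z$ is 1-deep.

Without strong mutexes, (F2) is vacuous, so no infinite run satisfies (F1).

**Part 2.** We say that $t$ is *passed over* in a region $Z$ if it is running throughout $Z$, has no proper step in $Z$, and has an overtaken attempt in $Z|y$ for every $y\in Z$.

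Every 1-deep region $Z$ has a configuration $z$ such that some thread is passed over in $Z|z$. Otherwise, we could build a fair infinite run that stays in $Z$, by treating the running threads $t$ among $u_1,u_2,\dots$ in turn. If a proper step of $t$ is reachable in $Z$, we go and take it. If not, we move to a configuration from which no overtaken attempt of $t$ is reachable in $Z$. From there we reach and take a step of $t$, by (R1).

Now suppose $Z_0$ is $(k+1)$-deep. We construct regions $Z_0\supseteq\dots\supseteq Z_k$ such that $Z_i$ is $(k+1-i)$-deep.

Given $Z_i$, we replace it by some $Z_i|z$ in which a thread $t_i$ is passed over. This thread is acquiring one strong mutex $\ell_i$ throughout $Z_i$. It can be overtaken twice along a path in $Z_i$, so $Z_i$ contains a release of $\ell_i$.

If $i<k$, then (R2) gives a $(k-i)$-deep region $Z_{i+1}\subseteq Z_i$ without overtaken attempts of $t_i$. This region has no release of $\ell_i$. Indeed, by (R1) a path in $Z_{i+1}$ would lead from the release to a next attempt of $t_i$, and that attempt would be overtaken.

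Hence $\ell_0,\dots,\ell_k$ are distinct. All of them are contended throughout $Z_k$, which contradicts the assumption. So the depth is at most $k+1$.

**Part 3.** The upper bound is Lemma 9.

### F.2 Case Study: Nested Starvation

We return to the function $P$ from §3.

**Lemma 10.** *The program $P(a)$ terminates fairly and has a $(1+|a|)$-deep region.*

*Proof.* Each mutex is released only by its holder, and no other fault can occur.

*Termination.* We show by induction along $\prec$ that every activation returns in a fair infinite run. Inner calls return by induction. The only competitor of the main thread for $m$ is the helper, which holds $m$ once and for finitely many of its own steps. So by (F1) every iteration ends.

If the loop ran forever, the helper would never obtain $m$, although $m$ is released infinitely often. By (F1) it would be overtaken infinitely often, contradicting (F2).

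Hence the main thread finishes. By then it has forked finitely many helpers, all of which have released their mutexes. So the run is finite, a contradiction.

*Depth.* Call a reachable configuration *$a$-ready* if the main thread is at the loop head of an activation of $P(a)$, the helper $h$ of this activation is running, and all running helpers can stutter. The other running helpers then belong to enclosing activations, and we call them *outer*. From the start of $P(a)$, an $a$-ready configuration is reachable.

For an $a$-ready $z_0$, let $Z(z_0)$ be the set of steps on paths from $z_0$ without a proper step of $h$. On these paths the activation never returns, and outer helpers only stutter. The main thread always has a step, so $Z=Z(z_0)$ is a region.

We prove that $Z$ is $\nu$-deep for all $\nu\le1+|a|$. We use induction along $\prec$, with an inner induction on $\nu$.

Let $z\in Z$. From $z$, schedule a helper of an inner activation whenever one has a proper step, and the main thread otherwise. Each inner helper that is still waiting then obtains its mutex by the next release. So each inner activation leaves its loop by the end of its next iteration. By induction along $\prec$, all inner activations return, and their helpers finish.

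Continue until the main thread next arrives at the loop head of our activation, and then let $h$ make one attempt. The resulting configuration $z'\in Z|z$ is $a$-ready.

This proves (R1). It also shows that only $h$ and the outer helpers lack proper steps in $Z|z$. For (R2), let $\mu<\nu$.

- *An outer helper.* The region $Z|z$ has no overtaken attempt of this helper. It is $\mu$-deep by the inner induction.
- *The helper $h$, with $\mu=0$.* Take the stutter of $h$ at $z'$.
- *The helper $h$, with $\mu=1+\beta$.* Then $\beta<|a|$, so some $b\prec a$ has $|b|\geq\beta$. From $z'$, let the main thread call $P(b)$ and reach a $b$-ready configuration $z_1$. In $Z(z_1)$, the thread $h$ is an outer helper and only stutters. So $Z(z_1)\subseteq Z|z$, and it has no overtaken attempt of $h$. It is $\mu$-deep by the outer induction. ∎

For part 2 of Theorem 3, let $\prec$ be the usual order on $\mathbb N$ and let $a=k-1$. Only the mutexes of current activations can be contended, and there are at most $k$ of them. By Lemma 10 there is a $k$-deep region, so the depth is exactly $k+1$.

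For part 3, we can choose $\prec$ and $a$ so that $|a|$ is any given computable ordinal. By Lemma 10, the depth of $P(a)$ exceeds it. This completes the proof of Theorem 3. ∎
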